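\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Benatar's theorem on small prime gaps in subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benatar's theorem that a set of integers which is well distributed in arithmetic progressions has bounded prime gaps, and a positive proportion of prime gaps below $\eta\log N$. We remove all prime factors up to $N^\delta$ before applying the Maynard--Tao sieve, and write the weight in an orthogonal basis. The weight is then bounded, and its two main terms follow from Parseval's identity and a Riemann sum. We also prove Benatar's results on polynomial Bohr sets and shifted square-free numbers. One constant in his general bound is stated in a corrected form.
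\end{abstract}

\maketitle

\section{Introduction and framework}

Two approximations to the Twin Prime Conjecture will concern us. Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} proved that, for each $\eta>0$, a positive proportion of the primes $p_n\le N$ satisfy $p_{n+1}-p_n\le\eta\log N$. After Zhang's work \cite{Zha}, Maynard \cite{May} proved that
\[
\liminf_{n\to\infty}(p_{n+m}-p_n)\ll m^3e^{4m},
\]
by a method found independently by Tao. Benatar \cite{Ben} extended both results to the primes in a well-distributed set of integers. Our aim is to simplify the proof of his main theorem, which is Theorem \ref{main} below.

\begin{definition}
Let $q_1<q_2<\cdots$ be the primes in $\cC\subset\N$, and put
\[
\pi_\cC(N;\eta):=|\{q_n\le N:\ q_{n+1}-q_n\le\eta\log N\}|,\qquad
H_\cC(m):=\liminf_{n\to\infty}(q_{n+m}-q_n).
\]
If $\pi_\cC(N;\eta)\gg_\eta N/\log N$ for all large $N$, then $\cC$ \emph{frequently contains $\eta$-small prime gaps}.
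\end{definition}

The same method gives the two principal examples, Theorems 1.3 and 1.4 of \cite{Ben}. A real number $\alpha$ is \emph{Diophantine} if $\|j\alpha\|\gg j^{-C}$ for some $C$ and all $j\in\N$.

\begin{theorem}[Bohr sets]\label{bohr}
Let $\mathfrak g\in\R[x]$ be nonconstant with Diophantine leading coefficient, let $0<d<1$, and put $\cA:=\{n\in\N:\{\mathfrak g(n)\}\in[0,d]\}$. For all $\eta,\eps>0$, the set $\cA$ frequently contains $\eta$-small prime gaps, and $H_\cA(m)\ll_{d,\eps}e^{(4+\eps)m}$.
\end{theorem}

\begin{theorem}[Shifted square-free numbers]\label{sqfree}
For all $a\in\N$ and $\eta>0$, the set $\{n\in\N: n+a\text{ is square-free}\}$ frequently contains $\eta$-small prime gaps.
\end{theorem}

The closest later work is Maynard's paper \cite{MayD}, which treats general well-distributed sets and has much more uniformity than we seek. Both \cite{Ben} and \cite{MayD} diagonalize the sieve sums approximately, evaluate the resulting sums of multiplicative functions, and then bound the weight carried by tuples with a small prime factor. The proof below needs none of these three steps. Preliminary sieving is already used in the accounts of bounded gaps by Koukoulopoulos \cite[Chapter 28]{Kou} and Ford \cite{Ford}. By carrying it as far as $N^\delta$, we obtain the positive proportion from the same two estimates as the bounded gaps.

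For bounded gaps in the examples, see also Baker and Zhao \cite{BZ} (Beatty sequences, with exponent $7.743$ in place of $4$), Shao and Ter\"av\"ainen \cite{ST} (polynomial Bohr sets), and Baker and Pollack \cite{BP} (square-free translates). The first two of these results need no Diophantine condition.

Apart from the estimates of Chebyshev and Mertens and elementary divisor bounds, the only result quoted in the proof of the main theorem is the fundamental lemma of sieve theory. The examples also use the classical Bombieri--Vinogradov theorem and the inequalities of Weyl and Erd\H os--Tur\'an.

\medskip
\noindent{\bf Notation.}
The integer $N$ tends to infinity and $p$ is a prime. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $\omega(q)$ for the number of primes dividing $q$. The range $r\sim R$ means $R/2<r\le R$, and $\sum^*$ runs over primitive characters. A finite set $\cH\subset\Z$ meets $\nu_p(\cH)$ classes modulo $p$. It is \emph{admissible} if $\nu_p(\cH)<p$ for all $p$.

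\section{The main results}

\subsection{Type A sets}
Let $0<\theta\le1/2$. A set $\cA\subset\N$ is of \emph{type $\operatorname{A}_k$} if there are positive constants $c_1(k),c_2(k),c',C$ with the following properties. For each set $\cH$ of $k$ integers, the indicator function $f$ of $\{n:n+\cH\subset\cA\}$ satisfies:

\begin{itemize}
\item[(a)] (Integers in progressions)
\[
\sum_{q\le N^\theta}\max_a\Big|\sum_{\substack{n\le N\\ n\equiv a\bmod q}}f(n)-c_1(k)\frac Nq\Big|\ll N^{1-c'}.
\]
\item[(b)] (Primes) For all $A,B>0$ and all nonprincipal $\chi$ of modulus at most $(\log N)^A$,
\[
\sum_{n\le N}\Lambda(n)f(n)=c_2(k)N+O\Big(\frac N{(\log N)^B}\Big),\qquad
\sum_{n\le N}\Lambda(n)f(n)\chi(n)\ll\frac N{(\log N)^B}.
\]
\item[(c)] (Bilinear forms) For all complex $a_m,b_l$ and all $Q\le\max(M,L)^\theta$,
\begin{multline*}
\sum_{q\le Q}\frac q{\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{m\le M}\sum_{l\le L}a_mb_lf(ml)\chi(ml)\Big|\\
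\ll(M+Q^2)^{1/2}(L+Q^2)^{1/2}(\log 2ML)^C\|a\|_2\|b\|_2.
\end{multline*}
\end{itemize}
These are the conditions of \cite{Ben}, except that we need no uniformity in $\cH$.

\begin{theorem}\label{main}
If $\cA$ is of type $\operatorname{A}_k$ for some $k$, then it frequently contains $\eta$-small prime gaps for every $\eta>0$. If it is of type $\operatorname{A}_k$ for every $k$, with the same $\theta$, and $c_3:=\sup_kc_1(k)/c_2(k)$ is finite, then for every $\eps>0$ and all $m\in\N$,
\[
H_\cA(m)\ll_{\theta,c_3,\eps}\exp\big((2c_3/\theta+\eps)m\big).
\]
\end{theorem}

\begin{remark}
The first assertion is that of \cite[Theorem 2.1]{Ben}, since $\theta$ may always be decreased. The second is printed there with the bound $\exp(2m/\theta+2c_3/\theta+\eps)$. Our statement differs in three ways.

(1) Here and in Theorem \ref{bohr}, $\eps$ multiplies $m$. This matches the usage of \cite{Ben}, where Maynard's bound $m^3e^{4m}$ is quoted as $e^{4m+\eps}$.

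(2) We make explicit the restriction $\theta\le1/2$, which is the range of \cite[Proposition 3.2]{Ben}. Without it, the case $\cA=\N$ would give $H_\N(m)\ll e^{(2+\eps)m}$, a bound for which Maynard's method needs the Elliott--Halberstam conjecture.

(3) The constant $c_3$ multiplies $m$. The last display of \cite[Section 5]{Ben} subtracts $\log 3N$, whereas $m\log3N$ must be subtracted to detect $m+1$ primes. With that change, the argument there gives the exponent stated here. The two versions agree when $c_3=1$. We do not prove the printed version when $c_3>1$. This point does not affect Theorem \ref{bohr}.
\end{remark}

\subsection{Outline of the argument}
We need equidistribution only to smooth moduli. For $0<\eps<\theta/10$, let $\cQ$ be the set of square-free $q\le N^{\theta-3\eps}$ whose prime factors are all at most $N^\eps$.

\begin{definition}
A function $f:\Z\to[0,1]$ has \emph{density $c$} at level $\theta$ if, for all such $\eps$ and all $B>0$,
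\begin{equation}\label{dens}
\sum_{q\in\cQ}\max_a\Big|\sum_{\substack{n\le N\\ n\equiv a\bmod q}}f(n)-\frac{cN}q\Big|\ll\frac N{(\log N)^B}.
\end{equation}
It has \emph{prime density $c$} at level $\theta$ if, likewise,
\begin{equation}\label{pdens}
\sum_{q\in\cQ}\max_{(a,q)=1}\Big|\sum_{\substack{n\le N\\ n\equiv a\bmod q}}\Lambda(n)f(n)-\frac{cN}{\varphi(q)}\Big|\ll\frac N{(\log N)^B}.
\end{equation}
\end{definition}

\begin{proposition}\label{BV}
If $f$ satisfies (a)--(c), then it has density $c_1(k)$ and prime density $c_2(k)$ at level $\theta$.
\end{proposition}

Given $\delta>0$, put $z:=N^\delta$ and call an integer \emph{rough} if it has no prime factor $p\le z$. Write
\begin{gather*}
\cS_\cH:=\{n\le N:\ n+h\text{ is rough for all }h\in\cH\},\\
V_\cH:=\prod_{p\le z}\Big(1-\frac{\nu_p(\cH)}p\Big),\qquad V:=\prod_{p\le z}\Big(1-\frac1p\Big).
\end{gather*}
By Mertens' theorem, $V_\cH\gg_k(\log N)^{-k}$ for every admissible $\cH$ of size $k$.

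\begin{proposition}\label{weights}
Let $0<\eps<\theta/10$ and $k\ge k_0(\eps)$. There are $\delta\in(0,\eps]$ and $C_0$, depending only on $\theta,\eps,k$, such that each admissible $\cH\subset[1,\log N]$ of size $k$ has a weight $w:\cS_\cH\to[0,C_0]$ with the following properties. If $f$ has density $c>0$ at level $\theta$, then
\begin{equation}\label{S1}
\sum_{n\in\cS_\cH}f(n)w(n)\le cNV_\cH.
\end{equation}
If $f$ has prime density $c>0$ at level $\theta$, then for each $h\in\cH$,
\begin{equation}\label{S2}
\sum_{\substack{n\in\cS_\cH\\ n+h\ \mathrm{prime}}}f(n+h)w(n)\ge c\Big(\frac\theta2-3\eps\Big)\frac{\log k}k\,NV_\cH.
\end{equation}
Both inequalities hold for $N\ge N_0(f,\theta,\eps,k)$.
\end{proposition}

These propositions are proved in Sections \ref{secBV} and \ref{secsieve}. Together they show that $n+\cH$ contains, on weighted average, $\gg\log k$ primes of $\cA$. Because $w$ is bounded, weighted counts turn directly into ordinary counts, and the theorem follows in Section \ref{secend}.

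\section{A Bombieri--Vinogradov theorem for smooth moduli}\label{secBV}

We use Vaughan's identity in the following standard form. Put $U:=N^\eps$.

\begin{lemma}\label{vaughan}
For any $G:\N\to\mathbb C$ we have $\sum_{U<n\le N}\Lambda(n)G(n)\ll(T_1+T_2)(\log N)^3$, where
\[
T_1:=\max_{x\le N}\sum_{t\le U^2}\Big|\sum_{n\le x,\ t\mid n}G(n)\Big|,\qquad
T_2:=\sup\Big|\sum_{m\le M}\sum_{l\le L}a_mb_lG(ml)\Big|.
\]
The supremum is over $|a_m|,|b_l|\le1$ and $U\le L\le M$ with $ML=2N$.
\end{lemma}

\begin{proof}
With subscripts denoting truncation,
\[
\Lambda_{>U}=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1).
\]
Both bracketed functions are bounded by $\log$ in absolute value. The first two terms therefore contribute $O(T_1\log N)$, using partial summation for the first. Split the third into $O(\log N)$ sums over $l\sim L=2^jU$ and $m\le2N/L$, subject to $ml\le N$. Fourier inversion of a trapezoidal cutoff in $\log n$ gives $1_{n\le N}=\int_\R n^{iu}\kappa(u)\,du$ for $n\in\N$, with $\int|\kappa|\ll\log N$. This removes the condition $ml\le N$. Finally, exchange the variables if $L>2N/L$.
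\end{proof}

\begin{proof}[Proof of Proposition \ref{BV}]
Condition (a) contains \eqref{dens}. For \eqref{pdens}, let $n_q$ be a class attaining the maximum, and let $Z:=(\log N)^{B+C+5}$. As in \cite{Dra}, we separate the characters of large conductor by putting
\[
u_q(n):=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \operatorname{cond}\chi>Z}}\overline\chi(n_q)\chi(n)
=1_{n\equiv n_q\bmod q}-\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \operatorname{cond}\chi\le Z}}\overline\chi(n_q)\chi(n).
\]
The last sum has at most $Z^2$ terms. Replacing $\chi$ by the primitive character inducing it changes $\sum_{n\le N}\Lambda f\chi$ by $O(\log^2N)$. By (b), these terms thus give the main term of \eqref{pdens} with an acceptable error.

It remains to bound $\sum_{q\in\cQ}|\sum_{n\le N}\Lambda fu_q|$. The terms $n\le U$ contribute $O(N^{1/2})$. To the rest we apply Lemma \ref{vaughan} with $G=f\sum_{q\in\cQ}\xi_qu_q$, for suitable $|\xi_q|=1$.

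\medskip
\noindent{\bf The sum $T_1$.}
Only pairs with $(t,q)=1$ contribute. Split the multiples of $t$ into classes modulo $v=qt\le N^{\theta-\eps}$. Since $\sum_{b\bmod q}u_q(b)=0$, the main terms cancel. Since $\sum_{b\bmod q}|u_q(b)|\le1+Z^2$, the divisor bound gives
\[
T_1\le N^{o(1)}\max_{x\le N}\sum_{v\le N^{\theta-\eps}}\max_a\Big|\sum_{\substack{n\le x\\ n\equiv a\bmod v}}f(n)-c_1(k)\frac xv\Big|.
\]
This saves a power of $N$, by (a) if $x\ge N^{1-\eps}$ and trivially otherwise.

\medskip
\noindent{\bf The sum $T_2$.}
For $R\le M^\theta$ we have $R^2\le M$. Hence (c) gives, for all $|a_m|,|b_l|\le1$,
\begin{equation}\label{dyadic}
\sum_{r\sim R}\frac1{\varphi(r)}\sideset{}{^*}\sum_{\chi\bmod r}\Big|\sum_{m\le M}\sum_{l\le L}a_mb_lf(ml)\chi(ml)\Big|
\ll N(\log N)^C\big(R^{-1}+L^{-1/2}\big).
\end{equation}
Write the conductor of a character occurring in $u_q$ as $rs$, where $r$ is its largest divisor not exceeding $M^\theta$, and write $q=rsv$. Since the prime factors of $q$ are at most $N^\eps$, either
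\[
s=1,\ \ r>Z,\qquad\text{or}\qquad r>M^\theta N^{-\eps},\ \ s\le L^\theta N^{-2\eps}.
\]
The character is the product of a primitive character modulo $r$, a character modulo $s$, and the principal character modulo $v$. Fix the last two, absorb them into $a_m$ and $b_l$, and sum \eqref{dyadic} over dyadic $R$. For each $s$ there are at most $\varphi(s)$ characters, each with weight $1/\varphi(s)$, while $\sum_{v\le N}1/\varphi(v)\ll\log N$. Therefore
\[
T_2\ll N(\log N)^{C+2}\Big(Z^{-1}+L^{-1/2}+L^\theta N^{-2\eps}\big(N^\eps M^{-\theta}+L^{-1/2}\big)\Big).
\]
As $N^\eps\le L\le M$ and $\theta\le1/2$, the last factor is $Z^{-1}+O(N^{-\eps/2})$. Thus $T_2\ll N(\log N)^{-B-3}$.
\end{proof}

\section{Obtaining the sieve estimates}\label{secsieve}

We now prove Proposition \ref{weights}. The weight is of Maynard--Tao type, and the truncated product of reciprocals, with its second moment analysis, is adapted from \cite[Section 7]{May}. Expanding sieve weights in Ramanujan sums goes back to Selberg \cite{Sel}. The use of rough tuples to keep the weights bounded comes from \cite{Pin,GPY}, and the use of smooth moduli from \cite{MP,Zha}.

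\begin{lemma}[Fundamental lemma; see {\cite[Theorem 18.11]{Kou}} or {\cite[Lemma 6.3]{IK}}]\label{FL}
Let $(a_n)$ be a finite nonnegative sequence. For each $p\le z$ let $\Omega_p$ be a set of classes modulo $p$, and let $g$ be multiplicative with $0\le g(p)\le\min(k/p,1-1/p)$. For $d$ dividing $\mathcal P(z):=\prod_{p\le z}p$, let $A_d$ be the sum of $a_n$ over the $n$ lying in $\Omega_p$ for all $p\mid d$. Then, for $X\ge0$ and $s\ge1$,
\[
\sum_{n\notin\Omega_p\ \forall p\le z}a_n=\big(1+O_k(e^{-s})\big)X\prod_{p\le z}(1-g(p))
+O\Big(\sum_{d\mid\mathcal P(z),\ d\le z^s}|A_d-g(d)X|\Big).
\]
\end{lemma}

\noindent{\bf The weight.}
Put
\[
K:=k\big(\log k+\sqrt{\log k}+1\big),\qquad Y:=N^{(\theta/2-2\eps)/K},\qquad \sigma:=V\log Y.
\]
Take $k_0(\eps)$ so large that $Y^k\le N^\eps$ and $k(\log k-1)\ge(1-\eps)K$. By Mertens' theorem, $\sigma$ tends to a positive limit proportional to $1/\delta$. Fix $\delta\le\eps$ so small that this limit exceeds $1$, and that the term $O_k(e^{-s})$ in Lemma \ref{FL} is at most $\eps/2$ in size when $s=\eps/\delta$. From now on, implied constants may depend on $\theta,\eps,k,\delta$, but not on $\cH$.

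Let $\cR$ be the set of rough square-free positive integers. For $r\in\cR$ define
\[
\psi_r(x):=\prod_{p\mid r}\frac{1-p\,1_{p\mid x}}{p-1}=\frac1{\varphi(r)}\sum_{d\mid(r,x)}\mu(d)d,\qquad
t(r):=\frac1\sigma\sum_{s\in\cR,\ s\le r}\frac1{\varphi(s)}.
\]
We measure the size of $r$ by $t(r)$ instead of $\log r$. This will make the main terms Riemann sums by construction. The only comparison needed is the classical inequality
\[
\sigma t(r)\ge\sum_{n\le r,\ n\text{ rough}}\frac1n\ge V\sum_{n\le r}\frac1n\ge V\log r,
\]
which gives $r\le Y^{t(r)}$.

Let $F(t_1,\dots,t_k):=1/(t_1\cdots t_k)$ if all $t_i\in[1,k]$ and $\sum t_i\le K$, and let $F:=0$ otherwise. Define the symmetric function
\[
W(x_1,\dots,x_k):=\sum_{\mathbf r\in\cR^k}y_{\mathbf r}\prod_{i=1}^k\psi_{r_i}(x_i),\qquad y_{\mathbf r}:=F(t(r_1),\dots,t(r_k))\in[0,1].
\]
Whenever $y_{\mathbf r}\ne0$,
\begin{equation}\label{support}
r_i\le Y^k\le N^\eps,\qquad r_1\cdots r_k\le Y^K=N^{\theta/2-2\eps}.
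\end{equation}

\medskip
\noindent{\bf Two mean values.}
Let $I$ and $J$ be the means of the periodic functions $W(x_1,\dots,x_k)^2$ and $W(1,x_2,\dots,x_k)^2$, the variables being independent. Each $\psi_p$ has mean $0$ and mean square $1/(p-1)$. By the Chinese remainder theorem the $\psi_r$ are therefore orthogonal, with mean square $1/\varphi(r)$. Also $\psi_r(1)=1/\varphi(r)$. Parseval's identity gives
\[
I=\sum_{\mathbf r}\frac{y_{\mathbf r}^2}{\varphi(r_1)\cdots\varphi(r_k)},\qquad
J=\sum_{r_2,\dots,r_k}\frac1{\varphi(r_2)\cdots\varphi(r_k)}\Big(\sum_{r_1}\frac{y_{\mathbf r}}{\varphi(r_1)}\Big)^2.
\]
The points $t(r)$ start at $t(1)=1/\sigma<1$ and increase to infinity. The step ending at $t(r)$ has length exactly $1/(\sigma\varphi(r))\le1/(z-1)$. Thus $I$ and $J$ are Riemann sums, up to powers of $\sigma$. Since $\int_1^kt^{-2}dt=1-1/k$,
\[
I=(1+o(1))\sigma^k\int F^2\le(1+o(1))\sigma^k(1-1/k)^k,
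\]
and in particular $I\asymp1$. In $J$, keep only the terms with $t(r_2)+\dots+t(r_k)\le K-k$, for which $t(r_1)$ ranges over all of $[1,k]$. This gives
\[
J\ge(1+o(1))\sigma^{k+1}(\log k)^2(1-1/k)^{k-1}\,\PP(\tau_2+\dots+\tau_k\le K-k),
\]
where the $\tau_i$ are independent, with density proportional to $t^{-2}$ on $[1,k]$. We have $\E\tau_i=k\log k/(k-1)$ and $\E\tau_i^2=k$. Their sum therefore has mean $k\log k$ and variance at most $k^2$. By Chebyshev's inequality the probability is at least $1-1/\log k$. Hence, for large $N$,
\begin{equation}\label{ratio}
\frac JI\ge\sigma(\log k)(\log k-1)\ge(1-\eps)\Big(\frac\theta2-2\eps\Big)\frac{\log k}k\,V\log N.
\end{equation}

\medskip
\noindent{\bf Expansion in divisors.}
A positive integer up to $2N$ has $O(1)$ prime factors exceeding $z$. So it has $O(1)$ divisors $d\in\cR$, and these satisfy $d/\varphi(d)=1+O(1/z)$. Moreover,
\begin{equation}\label{bounded}
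\sum_{r\in\cR,\ r\le N}\frac1{\varphi(r)}\le\prod_{z<p\le N}\Big(1-\frac1p\Big)^{-1}\ll1.
\end{equation}
The second formula for $\psi_r$ thus expresses $W$ as a sum over $d_i\mid x_i$ with bounded coefficients. Squaring, we get
\[
W(x_1,\dots,x_k)^2=\sum_{\mathbf d\in\cR^k,\ d_i\mid x_i}\gamma_{\mathbf d},\qquad \gamma_{\mathbf d}\ll1.
\]
In particular $W^2\ll1$ on $[1,2N]^k$. By \eqref{support}, $\gamma_{\mathbf d}=0$ unless $d_1\cdots d_k$ is at most $N^{\theta-4\eps}$ and has no prime factor above $N^\eps$.

Taking means shows that $I=\sum\gamma_{\mathbf d}/(d_1\cdots d_k)$, and that $J$ is the part of this sum with $d_j=1$, for any given $j$. Let $\sum'$ restrict to pairwise coprime $d_i$. By \eqref{bounded}, the other tuples contribute $O(\sum_{p>z}p^{-2})$. Therefore
\begin{equation}\label{IJ}
I':=\sideset{}{'}\sum_{\mathbf d}\frac{\gamma_{\mathbf d}}{d_1\cdots d_k}=I+O(1/z),\qquad
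J':=\sideset{}{'}\sum_{\mathbf d:\,d_j=1}\frac{\gamma_{\mathbf d}}{\varphi(d_1\cdots d_k)}=J+O(1/z).
\end{equation}

\medskip
\noindent{\bf Removing the small primes.}
Write $\cH=\{h_1,\dots,h_k\}$ and define the bounded weight
\[
w(n):=\frac{W(n+h_1,\dots,n+h_k)^2}{(1+\eps)I}\qquad(n\in\cS_\cH).
\]
To prove \eqref{S1}, apply Lemma \ref{FL} to $a_n=f(n)W(n+h_1,\dots,n+h_k)^2$, $n\le N$, with
\[
\Omega_p=-\cH\bmod p,\qquad g(p)=\nu_p(\cH)/p,\qquad X=cNI',\qquad z^s=N^\eps.
\]
Since $0<|h_i-h_j|<z$ for $i\ne j$, the conditions $d_i\mid n+h_i$ are compatible exactly when the $d_i$ are pairwise coprime. Each such $\mathbf d$ contributes to $A_d$ a sum over $dg(d)\le k^{\omega(d)}$ classes modulo $q=dd_1\cdots d_k\in\cQ$. The main terms add up to $g(d)X$. A given $q$ determines $d$ and arises from at most $k^{\omega(q/d)}$ tuples $\mathbf d$.

Let $E(q)\ll N(\log N)/q$ be the summand in \eqref{dens}. The remainder in Lemma \ref{FL} is then
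\begin{equation}\label{rem}
\ll\sum_{q\in\cQ}k^{\omega(q)}E(q)\ll\Big(N\log N\sum_{q\in\cQ}\frac{k^{2\omega(q)}}q\Big)^{1/2}\Big(\sum_{q\in\cQ}E(q)\Big)^{1/2}\ll_{f,B}\frac N{(\log N)^B}
\end{equation}
for every $B$. By \eqref{IJ}, the sifted sum is at most $(1+\eps)cNV_\cH I$ for large $N$. This is \eqref{S1}.

To prove \eqref{S2} for $h=h_j$, take instead $a_n=\Lambda(n+h_j)f(n+h_j)W_j(n)^2$, where $W_j(n)$ is $W(n+h_1,\dots,n+h_k)$ with its $j$th argument replaced by $1$. Use
\[
\Omega_p=(-\cH\bmod p)\setminus\{-h_j\bmod p\},\qquad g(p)=\frac{\nu_p(\cH)-1}{p-1},\qquad X=cNJ'.
\]
Now only tuples with $d_j=1$ occur, and the $\varphi(d)g(d)$ classes prescribed for $n+h_j$ modulo $q$ are all reduced. So \eqref{rem} applies with $E(q)$ taken from \eqref{pdens}; shifting the range by $h_j$ adds only $O(\log^2N)$ to each $E(q)$. Since $\prod_{p\le z}(1-g(p))=V_\cH/V$, the sifted sum is at least $(1-\eps/2-o(1))cNV_\cH J/V$.

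The terms in which $n+h_j$ is not a prime above $N^\eps$ contribute $O(N^{1/2}\log N)$. In all other terms $n\in\cS_\cH$, and $W_j(n)=W(n+h_1,\dots,n+h_k)$ by \eqref{support}. As $\Lambda(n+h_j)\le\log2N$, the left side of \eqref{S2} is at least
\[
\frac{1-\eps}{1+\eps}\,cNV_\cH\,\frac J{IV\log N}.
\]
Now \eqref{S2} follows from \eqref{ratio}, because $(1-\eps)^2/(1+\eps)\ge1-3\eps$ and $\theta\le1/2$. \qed

\section{Completing the proof of the main theorem}\label{secend}

We first pass from tuples to gaps. The device that prevents double counting is from Maynard's proof of \cite[Theorem 3.3]{MayD}. Note that any set of $k$ multiples of $k!$ is admissible.

\begin{lemma}\label{count}
Fix $k$, a positive multiple $b$ of $k!$, and $0<\delta\le1/4$. Suppose that, for large $N$ and uniformly over sets $\cH$ of $k$ multiples of $b$ in $[1,\log N]$, there are $\gg NV_\cH$ integers $n\in\cS_\cH$ for which $n+\cH$ contains two primes of $\cC$. Then $\cC$ frequently contains $\eta$-small prime gaps for every $\eta>0$.
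\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Take such a set $\cH\subset[1,\eta\log N]$, and let $h\in[1,\eta\log N]\setminus\cH$. Lemma \ref{FL}, with $a_n=1$ and $z^s=N^{1/4}$, gives
\[
|\cS_{\cH\cup\{h\}}|\ll NV_{\cH\cup\{h\}}\le NV_\cH V\prod_{h'\in\cH}\frac{|h-h'|}{\varphi(|h-h'|)}.
\]
(If $\cH\cup\{h\}$ is inadmissible, the set on the left is empty.) The second inequality holds because $h$ occupies a new class modulo each prime dividing none of the $h-h'$. By H\"older's inequality and the elementary bound $\sum_{n\le x}(n/\varphi(n))^k\ll_kx$, the sum over $h$ is $O(\eta NV_\cH)$, with a constant independent of $\eta$.

For small $\eta$, there thus remain $\gg NV_\cH\gg N(\log N)^{-k}$ of the given integers $n$ for which $n+\cH$ is exactly the set of rough numbers in $(n,n+\eta\log N]$. Such an $n$ determines $\cH$, and there are $\gg_\eta(\log N)^k$ choices of $\cH$. Hence, for $\gg_\eta N$ integers $n\le N$, the interval $(n,n+\eta\log N]$ contains two consecutive primes of $\cC$. Each pair arises from $O(\log N)$ values of $n$. So $\pi_\cC(2N;\eta)\gg_\eta N/\log N$, which suffices by monotonicity in $N$.
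\end{proof}

\begin{proposition}\label{criterion}
Let $\cC\subset\N$ and $f:\Z\to[0,1]$, and let all densities be at level $\theta$.
\begin{itemize}
\item[(i)] If $f$ is supported on $\cC$ and has positive prime density, then $\cC$ frequently contains $\eta$-small prime gaps for every $\eta>0$.
\item[(ii)] Let $0<\eps<\theta/10$, and let $\cH\subset\N$ be admissible of size $k\ge k_0(\eps)$. Suppose that $f$ is supported on $\{n:n+\cH\subset\cC\}$ and has density $c_1>0$, and that $f(\cdot-h)$ has prime density $c_2$ for each $h\in\cH$. If $c_2(\theta/2-3\eps)\log k>c_1m$, then $H_\cC(m)\le\max\cH-\min\cH$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\varpi(n)$ be the number of primes of $\cC$ in $n+\cH$.

(i) Let $c$ be the prime density. Fix $\eps<\theta/10$ and $k\ge k_0(\eps)$ with $c(\theta/2-3\eps)\log k\ge2$. Apply \eqref{S2} to $f$, and \eqref{S1} to the constant function $1$. For every admissible $\cH\subset[1,\log N]$ of size $k$, this gives
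\[
\sum_{n\in\cS_\cH}(\varpi(n)-1)w(n)\ge NV_\cH.
\]
Each term is at most $kC_0$, and is positive only if $\varpi(n)\ge2$. So Lemma \ref{count} applies.

(ii) Apply \eqref{S2} to each $f(\cdot-h)$, and \eqref{S1} to $f$. We obtain
\[
\sum_{n\in\cS_\cH}(\varpi(n)-m)f(n)w(n)\ge\big(c_2(\theta/2-3\eps)\log k-c_1m\big)NV_\cH\longrightarrow\infty.
\]
The terms are bounded, so $\varpi(n)\ge m+1$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\cA$ is of type $\operatorname{A}_k$, then the indicator of $\{n:n,n+1,\dots,n+k-1\in\cA\}$ has positive prime density by Proposition \ref{BV}. Part (i) gives the first assertion.

For the second, let $k\ge k_0(\eps)$ be least with $(\theta/2-3\eps)\log k>c_3m$. Let $\cH$ consist of the first $k$ primes exceeding $k$. This set is admissible and has diameter $O(k\log k)$. Let $f$ be the indicator of $\{n:n+\cH\subset\cA\}$. Proposition \ref{BV}, applied to $\cH$ and to each $\cH-h$, verifies the hypotheses of part (ii). Thus $H_\cA(m)\ll k\log k$, which gives the stated bound since $\eps$ is arbitrarily small.
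\end{proof}

\begin{remark}
The variant \cite[Theorem 2.1$'$]{Ben} follows in the same way. Let $\cA\supset\cA'+\mathcal Y$, where $\cA'$ is of type $\operatorname{A}_1$ and $\mathcal Y\subset\N$ has positive lower asymptotic density. Use (i) with $f=1_{\cA'+y}$ for some $y\in\mathcal Y$, and (ii) with $f=1_{\cA'}$ and $\cH\subset\mathcal Y$. To find $\cH$, start from $\mathcal Y\cap[1,C'k\log k]$ and delete the least populated class modulo each $p\le k$ in turn. At least $k$ elements survive if $C'=C'(\mathcal Y)$ is large. So both conclusions of Theorem \ref{main} hold, with $c_3=c_1(1)/c_2(1)$ and constants depending also on $\mathcal Y$.
\end{remark}

\section{Two examples}

In this section $\theta=1/2$. The Bombieri--Vinogradov theorem \cite[Chapter 17]{IK} states that \eqref{pdens} holds for $f=1$ and $c=1$, even with the sum extended to all $q\le N^{1/2-\eps}$.

\subsection{Shifted square-free numbers}
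Benatar deduces Theorem \ref{sqfree} from a statement about ``type B'' sets \cite[Theorem 2.4]{Ben}. That statement needs a further hypothesis, since the even numbers form such a set, so we argue directly.

\begin{proof}[Proof of Theorem \ref{sqfree}]
Fix $\eps=1/100$ and $k\ge k_0(\eps)$ with $(1/4-3\eps)\log k\ge2$. Let $y\ge k$ be a constant. Put $f(n)=0$ if $n+a$ is congruent to one of $0,1,\dots,p-1$ modulo $p^2$ for some $p\le y$, and $f(n)=1$ otherwise. This excludes exactly one of the $p$ lifts of each class modulo $p$. The moduli in $\cQ$ are square-free, so by the Chinese remainder and Bombieri--Vinogradov theorems, $f$ has density and prime density
\[
c=\prod_{p\le y}(1-1/p)\gg1/\log y.
\]
Let $\cH\subset[1,\log N]$ consist of $k$ multiples of $(y!)^2$, so that $f(n+h)=f(n)$ for $h\in\cH$. Sum \eqref{S2} over $h$ and subtract \eqref{S1}. This shows that at least $cNV_\cH/(kC_0)$ integers $n\in\cS_\cH$ have $f(n)=1$ and two primes in $n+\cH$.

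Discard those $n$ for which $p^2\mid n+h+a$ for some $p>y$ and $h\in\cH$. For $p\le N^{1/4}$, apply Lemma \ref{FL} to this progression, with $\Omega_p$ empty and $z^s=N^{1/4}$. It gives $O(NV_\cH/p^2+N^{1/2})$ such $n$. The primes $N^{1/4}<p\le2N^{1/2}$ trivially account for $O(N^{3/4})$ in all. So we discard $O(NV_\cH/y+N^{3/4})$ integers, with a constant independent of $y$. For a large fixed $y$, there remain $\gg NV_\cH$ integers $n$, and for these every $n+h+a$ is square-free. Lemma \ref{count} completes the proof.
\end{proof}

\subsection{Bohr sets}
We verify \eqref{dens} and \eqref{pdens} directly, without going through condition (c).

\subsubsection{\bf Tools from Diophantine approximation}
Weyl's inequality \cite[Lemma 2.4]{Vau} states that if $P(x)=\beta x^D+\cdots$ has degree $D$ and $|\beta-a/\nu|\le\nu^{-2}$ with $(a,\nu)=1$, then
\[
\sum_{x\le X}e(P(x))\ll X^{1+o(1)}\big(\nu^{-1}+X^{-1}+\nu X^{-D}\big)^{2^{1-D}}.
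\]
The Erd\H os--Tur\'an inequality \cite[Chapter 2]{KN} gives, for a real random variable $\xi$ and $H\ge1$,
\[
\PP(\|\xi\|\le u)\ll u+\frac1H+\sum_{i\le H}\frac{|\E e(i\xi)|}i.
\]
For fixed $D\ge1$, let $\cW_X(\beta)$ be the supremum of $X^{-1}|\sum_xe(P(x))|$ over all real polynomials $P(x)=\beta x^D+(\text{lower terms})$ and all intervals of summation containing at most $X$ integers.

\begin{definition}
Let $\beta=\beta_N$ be a real random variable, possibly constant, depending on $N$. We call it \emph{minor} if for each $\kappa>0$ there is $\rho>0$ such that, for large $N$,
\[
\PP\big(\|j\beta\|\le N^{-\kappa}\text{ for some }1\le j\le N^\rho\big)\le N^{-\rho}.
\]
\end{definition}

If $\alpha$ is Diophantine and $j_N$ is a nonzero integer of size $N^{o(1)}$, then $j_N\alpha$ is minor. The next lemma is a crude form of the recurrence argument of Green and Tao \cite[Section 4]{GT}.

\begin{lemma}\label{minor}
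Fix $D\ge1$ and $\kappa>0$. Let $P(x)=\beta x^D+(\text{lower terms})$ be a random real polynomial with $\beta$ minor. Let $x$ be independent of $P$ and uniform on $\{1,\dots,X\}$, where $X=X_N$.
\begin{itemize}
\item[(i)] If $X\ge N^\kappa$, there is $\rho>0$ such that $\E\,\cW_X(j\beta)\ll N^{-\rho}$ for $1\le j\le N^\rho$.
\item[(ii)] If $X\ge N^\kappa$, then $P(x)$ is minor.
\item[(iii)] For any $X\ge1$, the variable $\beta x^D$ is minor.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\rho_0$ correspond to $\kappa/4$ in the definition, and let $j\le N^{\rho_0/2}$. Dirichlet's theorem gives coprime $a$ and $\nu\le N^{\kappa/4}$ with $|\nu j\beta-a|\le N^{-\kappa/4}$. Outside an event of probability at most $N^{-\rho_0}$, we have $\nu>N^{\rho_0/2}$. Weyl's inequality then saves a fixed power of $N$ on every block of $\lfloor N^{\kappa/2}\rfloor$ consecutive integers. An incomplete block contributes at most $N^{-\kappa/2}$ to $\cW_X$.

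(ii) Take $\rho$ from (i), and let $\kappa'>0$. The Erd\H os--Tur\'an inequality with $H=N^{\rho/2}$ gives
\[
\PP(\|jP(x)\|\le N^{-\kappa'})\ll N^{-\kappa'}+N^{-\rho/2}\qquad(1\le j\le N^{\rho/2}).
\]
Sum this over $j\le N^{\rho'}$, where $\rho'=\min(\kappa',\rho/2)/3$.

(iii) Given $\kappa'$, take the corresponding $\rho$ for $\beta$. For those $N$ with $X^D\le N^{\rho/2}$, the exponent $\rho/2$ works for $\beta x^D$, since $jx^D\le N^\rho$ when $j\le N^{\rho/2}$. For the other $N$, use (ii).
\end{proof}

\subsubsection{\bf Verifying the distribution conditions}
The following argument factors the modulus before applying Cauchy--Schwarz. This is in the spirit of the estimates with well-factorable weights due to Matom\"aki \cite{Mat} and Shao and Ter\"av\"ainen \cite{ST}.

\begin{proposition}\label{phase}
Let $P=P_N$ be a real polynomial of fixed degree $D\ge1$ with minor leading coefficient $\beta$. For $f=e(P)$ and $c=0$, the left sides of \eqref{dens} and \eqref{pdens} are $O(N^{1-\rho})$ for some $\rho>0$, which may depend on $\eps$.
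\end{proposition}

\begin{proof}
All parameters in Lemma \ref{minor} may depend on $N$, so we may always work with the worst dyadic ranges and coefficients for each $N$. Let $Q\le N^{1/2}$ be a power of $2$, let $v$ be uniform on $\{1,\dots,Q\}$, and put $X=\lceil2N/Q\rceil$. Parts (iii) and (i) give
\begin{equation}\label{typeI}
\sum_{q\sim Q}\ \max_{a,\ y\le N}\Big|\sum_{\substack{n\le y\\ n\equiv a\bmod q}}e(P(n))\Big|\ll N\,\E\,\cW_X(\beta v^D)\ll N^{1-\rho}.
\end{equation}
This deals with \eqref{dens}. For \eqref{pdens}, discard $n\le U$ as before and apply Lemma \ref{vaughan} to
\[
G(n)=e(P(n))\sum_{q\in\cQ}\xi_q1_{n\equiv n_q\bmod q},\qquad |\xi_q|=1,\quad (n_q,q)=1.
\]
By \eqref{typeI} and the divisor bound, $T_1$ saves a power of $N$.

For $T_2$, write each $q$ as $rs_1$, where $r$ is its largest divisor not exceeding $LN^{-\eps}$. Then
\begin{equation}\label{room}
rs_1^2\le MN^{-3\eps}.
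\end{equation}
Indeed, if $s_1=1$ this follows from $M\ge N^{1/2}$. Otherwise $r>LN^{-2\eps}$, and so $rs_1^2=q^2/r\le N^{1-4\eps}/L$.

Let $\Sigma$ be the part of the bilinear sum with $r\sim R$, where $R\le2LN^{-\eps}$. Cauchy--Schwarz in $r$ and $m$ gives
\[
|\Sigma|^2\le RM\sum_{r\sim R}\sum_{s_1,s_2}\sum_{l_1,l_2\le L}\Big|\sum_{\substack{m\le M\\ ml_i\equiv n_{rs_i}\bmod rs_i\ (i=1,2)}}e\big(P(ml_1)-P(ml_2)\big)\Big|.
\]
The inner sum is empty unless $n_{rs_2}l_1\equiv n_{rs_1}l_2\bmod r$. Thus $l_1=l_0+rx$, where $l_0\in(-r,0]$ depends only on $r,s_1,s_2,l_2$, and $1\le x\le X_1:=\lceil2L/R\rceil+1$. If the sum is not empty, then $m$ runs over one class modulo $rs$, where $s:=\operatorname{lcm}(s_1,s_2)$. Along this progression the phase is a polynomial whose coefficient of degree $D$ is
\[
\gamma:=\beta(rs)^D\big((l_0+rx)^D-l_2^D\big).
\]
Restrict to $s\sim S$. The progression has at most $X_2:=\lceil4M/(RS)\rceil$ terms. We have $X_1\ge N^\eps$, and $X_2\ge N^{3\eps}$ because $rs\le rs_1s_2\le MN^{-3\eps}$ by \eqref{room}.

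Each $(r,s)$ comes from $N^{o(1)}$ pairs $(s_1,s_2)$. Keep the pair contributing most, and put $l_0=0$ if there is none. Then
\[
|\Sigma|^2\le N^{o(1)}RM\cdot RSLX_1X_2\,\E\,\cW_{X_2}(\gamma)\le N^{2+o(1)}\,\E\,\cW_{X_2}(\gamma),
\]
where $r,s,l_2,x$ are independent and uniform on the positive integers up to $R,S,L,X_1$ respectively. As a polynomial in $x$, $\gamma$ has leading coefficient $\beta r^{2D}s^D$. This is minor by two applications of Lemma \ref{minor}(iii). Hence $\gamma$ is minor by (ii), and (i) saves a power of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bohr}]
Let $\mathfrak g$ have degree $D$ and leading coefficient $\alpha$. Choose a smooth $\phi:\R/\Z\to[0,1]$ supported on $[0,d]$, with $\int\phi\ge d/2$. For a fixed finite set $\cH\subset\Z$, expand
\[
f_\cH(n):=\prod_{h\in\cH}\phi(\mathfrak g(n+h))=\sum_{\mathbf j\in\Z^\cH}b_{\mathbf j}\,e(P_{\mathbf j}(n)),
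\]
where the $b_{\mathbf j}$ decay faster than any power of $|\mathbf j|$, and
\[
P_{\mathbf j}(x)=\sum_{h\in\cH}j_h\mathfrak g(x+h)=\sum_{i=0}^D\frac{\mathfrak g^{(i)}(x)}{i!}\sum_{h\in\cH}j_hh^i.
\]
If $P_{\mathbf j}$ is nonconstant, its leading coefficient is $\alpha\binom Di\sum_hj_hh^i$, where $i$ is least with $\sum_hj_hh^i\ne0$. This is $\alpha$ times a nonzero integer of size $O(|\mathbf j|)$.

The terms with $|\mathbf j|>\log N$ total $O((\log N)^{-B})$ for every $B$, so they are negligible in \eqref{dens} and \eqref{pdens}. Proposition \ref{phase} handles the other nonconstant phases: apply it to the worst $\mathbf j$ for each $N$ and each degree. The Bombieri--Vinogradov theorem handles the constant phases. Hence $f_\cH$ and its translates all have density and prime density equal to
\[
c_\cH:=\sum_{P_{\mathbf j}\text{ constant}}b_{\mathbf j}\,e(P_{\mathbf j}).
\]
For a singleton, $c_\cH=\int\phi\ge d/2$. The first assertion now follows from Proposition \ref{criterion}(i) with $f=f_{\{0\}}$.

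For the second, let $k\ge k_0(\eps)$ be least with $(1/4-3\eps)\log k>m$. Put $k':=\lceil2k/d\rceil$, and let $\cH'$ consist of the first $k'$ primes exceeding $k'$. For $x_h\in[0,1]$ we have
\[
\sum_{\cH\subset\cH',\ |\cH|=k}\ \prod_{h\in\cH}x_h\ge\sum_{h\in\cH'}x_h-(k-1),
\]
since both sides are affine in each variable, and at the vertices of the cube this reads $\binom jk\ge j-k+1$. Take $x_h=\phi(\mathfrak g(n+h))$ and average over $n$. This gives $\sum_\cH c_\cH\ge1$, so some $\cH\subset\cH'$ of size $k$ has $c_\cH>0$. Proposition \ref{criterion}(ii), with $f=f_\cH$ and $c_1=c_2=c_\cH$, yields $H_\cA(m)\ll k'\log k'$. As $\eps$ is arbitrarily small, this is the required bound.
\end{proof}

\end{document}
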